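\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\T{\mathbf{T}}
\def\G{\mathbb{G}}
\def\A{\mathbb{A}}
\def\LL{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Frob{\mathrm{Frob}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Map{\mathrm{Map}}
\def\res{\mathrm{res}}
\def\cores{\mathrm{cor}}
\def\Htw{\widetilde{H}}
\def\Zhat{\widehat{\Z}}
\def\Cbar{\overline{C}}
\def\hb{\overline{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of stability for completed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\scriptsize
\tableofcontents
}

\section{Introduction}

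Let $\Gamma_n(M)$ be the principal congruence subgroup of level $M$ in
$\SL_n(\Z)$. Fix a prime $p$ and an integer $N \ge 1$. For $R = \Z_p$ or
$\F_p$, the \emph{completed homology}~\cite{Survey} is
$$\Htw_{d,n}(R) := \varprojlim_r H_d(\Gamma_n(Np^r),R).$$
It carries an action of $\SL_n(\Q_p)$ extending the conjugation action of
$\Gamma_n(N)$. The individual terms of the limit need not stabilize as $n$
grows, but Calegari and Emerton~\cite{CE} proved that the limit does. This
note gives a short proof of their theorem, with an explicit range.

\begin{theorem} \label{theorem:main}
Let $R = \Z_p$ or $\F_p$, and let $n \ge 2d+2$. Then
$\Htw_{d,n}(R) \rightarrow \Htw_{d,n+1}(R)$ is an isomorphism,
$\Htw_{d,n}(R)$ is finitely generated over $R$, and $\SL_n(\Q_p)$ acts
trivially on it.
\end{theorem}

The same argument leads to the other theorem of~\cite{CE}, which establishes
a conjecture of Ash~\cite{Ash} in low degree. Let $\F$ be a field of
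characteristic $p$, let $\omega$ be the mod-$p$ cyclotomic character, and let
$\Frob_{\ell}$ be a geometric Frobenius element. As in~\cite{CE}, we regard
the cohomology of a congruence subgroup of $\GL_n(\Z)$ of level $N$ as a
summand of the cohomology of an adelic quotient $Y(K)$, on which there are
Hecke operators $T_{\ell,k}$ for $\ell \nmid Np$ and $1 \le k \le n$
(see~\S\ref{section:hecke}).

\begin{theorem} \label{theorem:hecke}
Let $n \ge 2d+2$, let $K$ have level $N$, and let $[c] \in H^d(Y(K),\F)$ be
an eigenclass with eigenvalues $a(\ell,k)$; put $a(\ell,0) = 1$. There is a
character $\chi: G_{\Q} \rightarrow \F^{\times}$ of conductor dividing $N$
such that $\rho = \chi \otimes (1 \oplus \omega \oplus \ldots \oplus \omega^{n-1})$
satisfies, for every prime $\ell \nmid Np$,
\[ \sum_{k=0}^{n} (-1)^k \ell^{k(k-1)/2} a(\ell,k) X^k
= \det(1 - \rho(\Frob_{\ell})^{-1} X). \tag{$\star$} \]
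\end{theorem}

\begin{remark} \emph{In~\cite{CE}, Theorem~\ref{theorem:main} is proved for
$n$ sufficiently large, and Theorem~\ref{theorem:hecke} for $n \ge 2d+6$.}
\end{remark}

The proof has two ingredients. First, unipotent radicals have no completed
homology in positive degree. Classes coming from $\SL_{n-1}$ are therefore
fixed by two opposite unipotent radicals, and these generate $\SL_n(\Z)$.
Second, every class is a sum of translates of such classes. Statements of this
kind usually rest on a connectivity theorem for unimodular
sequences~\cite{Kallen,Charney}. We avoid this by dropping the unimodularity
condition. The complex becomes a join of $n$ sets, and its quotient by
$\Gamma_n(M)$ is a complex of lattices. One explicit homotopy shows that both
are acyclic in the required range.

Stability and triviality of the action are thus obtained from linear algebra
over $\Z$ and the standard spectral sequences of group homology. For finite
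generation we also quote that arithmetic groups are of type
$\mathrm{FP}_{\infty}$ and that Iwasawa algebras are noetherian.

\subsection{Earlier work}
The proof of Theorem~\ref{theorem:main} in~\cite{CE} combines Putman's central
stability~\cite{Putman}, the dimension theory of Iwasawa modules, and Herzig's
classification of the irreducible admissible mod-$p$ representations of
$\GL_n(\Q_p)$~\cite{Herzig}. Their proof of Theorem~\ref{theorem:hecke} uses
Charney's stability theorem~\cite{Charney}. The closest later work is that of
Iwasa~\cite{Iwasa}, who proves pro-stability of integral homology for
commutative Tor-unital pro-rings by extending Suslin's method of triangular
spaces. Applied to the ideals $p^r \Z$, his theorem gives stability for
$N = 1$ in a range better than ours by one. Djament~\cite{Djament} treats
related questions, stably in $n$, by functor homology. None of these results
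is used below.

Several of the ideas are borrowed. Lemma~\ref{lemma:affine} is the computation
in the proof that no supercuspidal constituent occurs in~\cite[\S5]{CE}, and
we reprove it. Playing an affine group against its transpose, as in
Lemma~\ref{lemma:fixed}, goes back to Suslin and Wodzicki~\cite{SW}. The
spectral sequence argument follows Quillen's pattern, and vectors congruent to
basis vectors are used in~\cite{Charney,Putman}. For classical groups over
fields, Sah~\cite{Sah} (see also~\cite{Essert}) already worked with complexes
of not necessarily independent vectors. The deduction of
Theorem~\ref{theorem:hecke} from an action through the determinant
follows~\cite{CE} in outline. What appears to be new is the use of the join
and the description of its quotient (Lemmas~\ref{lemma:orbits}
and~\ref{lemma:exact}).

\section{Arithmetic Groups}

Write $G_n = \SL_n(\Z)$, embedded in $G_{n+1}$ as the upper left block. We
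use freely that $G_n$ is generated by the elementary matrices $E_{ab}$ and
surjects onto $\SL_n(\Z/M)$.

\subsection{Towers}
Fix a coefficient ring $A = \Z/p^m$ and integers
$2 \le M_1 \mid M_2 \mid \cdots$ such that every power of $p$ divides some
$M_r$. For a subgroup $P \subset G_n$, put $P(M) = P \cap \Gamma_n(M)$, and
let $h_t(P)$ be the \emph{tower}, or inverse system, with terms
$$h_t(P)_r = H_t(P(M_r),A).$$
Inclusions of subgroups, and conjugation by $G_n$, induce maps of towers.

\begin{df} A tower $B$ is null if for each $r$ some transition map
$B_s \rightarrow B_r$ is zero. A map of towers is pro-injective if its kernel
is null, pro-surjective if its cokernel is null, and a pro-isomorphism if both
are. A subtower $B \subset h_t(G_n)$ is pro-fixed if, for each $r$, the image
of some $B_s$ in $h_t(G_n)_r$ is fixed pointwise by $G_n$.
\end{df}

Null towers are closed under subobjects, quotients and extensions. We may
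therefore chase diagrams in the abelian category of towers modulo null towers.

\subsection{Affine groups}
For $0 \le j < n$, let $P_j \subset G_n$ be the subgroup fixing each of the
last $j$ standard basis vectors. Thus $P_j = G_{n-j} \ltimes U_j$, where
$U_j \simeq \Z^{j(n-j)}$.

\begin{lemma} \label{lemma:affine}
The inclusion $h_t(G_{n-j}) \rightarrow h_t(P_j)$ and the projection
$h_t(P_j) \rightarrow h_t(G_{n-j})$ are pro-isomorphisms. The same holds for
the transpose of $P_j$.
\end{lemma}

\begin{proof} We have $P_j(M) = \Gamma_{n-j}(M) \ltimes M U_j$ and
$H_b(M U_j,A) = \wedge^b(M U_j) \otimes A$. If $b > 0$ and $p^m M \mid M'$, the
inclusion $M' U_j \subset M U_j$ induces zero on this group. So every term of
the Hochschild--Serre spectral sequence off the bottom row is null, and the
projection is a pro-isomorphism. The inclusion is a section of it. The
transpose is handled identically.
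\end{proof}

\begin{lemma} \label{lemma:fixed}
For $n \ge 2$, the image of $h_t(P_1) \rightarrow h_t(G_n)$ is pro-fixed.
\end{lemma}

\begin{proof} By Lemma~\ref{lemma:affine}, it is enough to treat the image of
$\iota: h_t(G_{n-1}) \rightarrow h_t(G_n)$. Let $u = E_{na} \in U_1$, with
$a < n$. The endomorphism $u - 1$ of $h_t(P_1)$ is killed by the projection to
$h_t(G_{n-1})$, so its image is null. As $\iota$ factors through $h_t(P_1)$,
the image of $(u-1)\iota$ is null. Using the transpose of $P_1$, we get the
same conclusion for $u = E_{an}$. These finitely many matrices generate $G_n$,
because $[E_{an},E_{nb}] = E_{ab}$ for distinct $a,b < n$.
\end{proof}

\subsection{A join and its quotient}
Let $M \ge 2$. For $I \subset \{1,\ldots,n\}$, let $X_I$ be the set of
\emph{all} families $\sigma = (v_i)_{i \in I}$ of vectors in $\Z^n$ with
$v_i \equiv e_i \bmod M$. Define a complex of $\Gamma_n(M)$-modules by
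$$C_j = \bigoplus_{|I| = j} A[X_I], \qquad
\partial = \sum_{i \in I} \epsilon(i,I) \partial_i \ \text{ on } A[X_I],$$
where $\partial_i$ deletes $v_i$ and
$\epsilon(i,I) = (-1)^{\#\{i' \in I \, : \, i' < i\}}$. In particular
$C_0 = A$. Let $\Cbar$ be the complex of $\Gamma_n(M)$-coinvariants of $C$.

We view $\sigma \in X_I$ as a matrix with columns $v_i$. Let
$L(\sigma) \subset \Z^I$ be the span of its rows, and let
$S_{\sigma} \subset G_n$ be its stabilizer. Let $\LL_I$ be the set of
subgroups of $\Z^I$ of finite index prime to $M$.

\begin{lemma} \label{lemma:orbits}
If $|I| = j < n$, then $\sigma \mapsto L(\sigma)$ is a bijection
$\Gamma_n(M) \backslash X_I \rightarrow \LL_I$, and each $S_{\sigma}$ is
conjugate in $G_n$ to $P_j$.
\end{lemma}

\begin{proof} The rows of $\sigma$ span $(\Z/M)^I$, so $L(\sigma) \in \LL_I$,
and $L(\sigma)$ depends only on the orbit. By a \emph{frame} over $\Z$ or
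$\Z/M$ we mean the last $j$ columns of an invertible $n \times n$ matrix. As
$j < n$, that matrix may be taken to have determinant one. The group $G_n$
surjects onto $\SL_n(\Z/M)$, and $P_j$ surjects onto the stabilizer of the
standard frame modulo $M$. Hence the frames over $\Z$ lifting a given frame
over $\Z/M$ form exactly one $\Gamma_n(M)$-orbit.

Now fix $L \in \LL_I$, and a square matrix $\beta$ whose rows are a basis of
$L$. It is invertible over $\Q$ and over $\Z/M$. The matrices with $n$ rows
spanning $L$ are the products $\tau \beta$, where the rows of $\tau$ span
$\Z^j$, that is, where $\tau$ is a frame. Such a product lies in $X_I$ exactly
when $\tau$ lifts the frame $(e_i)_{i \in I} \, \beta^{-1}$ over $\Z/M$. So
the fibre over $L$ is a single orbit. Finally, $\tau\beta$ has the same
stabilizer as $\tau$.
\end{proof}

\begin{lemma} \label{lemma:exact}
The complex $C$ is exact in degrees $\le n-1$. For every $A$-module $B$, the
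complex $\Cbar \otimes_A B$ is exact in degrees $\le n-2$.
\end{lemma}

\begin{proof} Define a complex $D$ in the same way as $C$, with $\LL_I$ in
place of $X_I$, where $\partial_i$ now projects a lattice away from the $i$th
coordinate. By Lemma~\ref{lemma:orbits}, $\Cbar$ agrees with $D$ in degrees
$\le n-1$. It therefore suffices to show that $C$ and $D \otimes_A B$ are
exact in degrees $\le n-1$.

On either complex, define an operator $s_i$ of degree one as follows. It is
zero on the summand indexed by $I$ if $i \in I$. If $i \notin I$, it is
$\epsilon(i,I)$ times the map that adjoins the vector $v_i = e_i$ to $\sigma$,
respectively replaces $L$ by $L \oplus \Z \subset \Z^{I \cup \{i\}}$. This
insertion is undone by $\partial_i$, and commutes with $\partial_{i'}$ for
$i' \ne i$. In $\partial s_i + s_i \partial$ the terms with $i' \ne i$
therefore cancel. So this operator preserves every summand, and is the
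identity on those with $i \notin I$. The chain map
$$\prod_{i=1}^{n} (1 - \partial s_i - s_i \partial)$$
is thus homotopic to the identity, and kills every summand with $|I| < n$.
\end{proof}

\section{Stability}

Both theorems of the introduction will be deduced from the following one.

\begin{theorem}[Stability of towers] \label{theorem:towers}
If $n \ge 2d+2$, then $h_d(G_{n-1}) \rightarrow h_d(G_n)$ is pro-surjective
and $h_d(G_n)$ is pro-fixed. If $n \ge 2d+3$, this map is a pro-isomorphism.
\end{theorem}

\begin{proof} The case $d = 0$ is clear. Let $d \ge 1$, and assume the theorem
in all degrees $t < d$. The hyperhomology spectral
sequence~\cite[VII.5]{Brown} of $C$ has
$$E^1_{j,t} = H_t(\Gamma_n(M),C_j) = \bigoplus_{\sigma} H_t(S_{\sigma}(M),A),$$
where $\sigma$ runs over representatives of the orbits on the sets $X_I$ with
$|I| = j$. By Lemma~\ref{lemma:exact}, $E^{\infty}_{j,t} = 0$ for $j + t < n$.
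The sets $X_I$ shrink as $M$ runs through the $M_r$, so we obtain a spectral
sequence of towers, with $E^1_{0,t} = h_t(G_n)$. On the summand indexed by
$\sigma$, the transition maps are those of $h_t(S_{\sigma})$.

\medskip

\emph{Step 1. If $\delta \in \{0,1\}$ and $n \ge 2d + 2 + \delta$, then
$E^2_{\delta,d}$ is null.}
From the second page on, no differential leaves $E_{\delta,d}$, and those
entering it come from the terms $E_{j,t}$ with $t < d$ and
$j + t = d + 1 + \delta$. As $E^{\infty}_{\delta,d} = 0$, it suffices to show
that $E^2_{j,t}$ is null for such $j$ and $t$. Note that
\begin{equation} \label{eq:range}
n - j \ge d + t + 1 \ge 2t + 2.
\end{equation}
The quotient map $C \rightarrow \Cbar$ induces a map of towers of complexes
$$\phi_{\bullet}: E^1_{\bullet,t} \rightarrow \Cbar_{\bullet} \otimes_A h_t(G_n).$$
At each level, $\phi_a$ is the direct sum over $\sigma$ of the maps induced by
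$S_{\sigma} \subset G_n$. For $a < n$, Lemma~\ref{lemma:orbits} shows that all
the maps $h_t(S_{\sigma}) \rightarrow h_t(G_n)$ are conjugate to the single
map $h_t(P_a) \rightarrow h_t(G_n)$. A transition map that vanishes on the
kernel (or cokernel) of the latter therefore does so for every $\sigma$ at
once. By Lemma~\ref{lemma:affine}, it follows that $\phi_a$ is pro-injective
(or pro-surjective) whenever $h_t(G_{n-a}) \rightarrow h_t(G_n)$ is.

By~\eqref{eq:range} and the inductive hypothesis, $\phi_j$ is pro-injective
and $\phi_{j+1}$ is pro-surjective. Hence $\phi$ is pro-injective on homology
in degree $j$. Since $j \le n-2$, the target is exact there by
Lemma~\ref{lemma:exact}, and so $E^2_{j,t}$ is null.

\medskip

\emph{Step 2. Surjectivity and triviality of the action.}
Let $n \ge 2d+2$. Given $r$, Lemma~\ref{lemma:fixed} provides $s$ such that
the image $B$ of $h_d(P_1)_s$ in $h_d(G_n)_r$ is fixed pointwise by $G_n$.
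The image in $h_d(G_n)_r$ of each summand of $(E^1_{1,d})_s$ is a
$G_n$-translate of $B$, and so equals $B$. By Step~1, the map
$E^1_{1,d} \rightarrow h_d(G_n)$ is pro-surjective. Hence, for $s'$ large
enough, $h_d(G_n)_{s'}$ maps into $B$. This shows that $h_d(G_n)$ is
pro-fixed, and that $h_d(P_1) \rightarrow h_d(G_n)$ is pro-surjective. By
Lemma~\ref{lemma:affine}, so is $h_d(G_{n-1}) \rightarrow h_d(G_n)$.

\medskip

\emph{Step 3. Injectivity.}
Let $n \ge 2d+3$, and let $\hb$ be the tower of $G_{n-1}$-coinvariants of
$h_d(G_{n-1})$. By Step~2 for $n-1$, the map
$h_d(G_{n-1}) \rightarrow \hb$ is a pro-isomorphism. We show that, modulo null
towers, it factors through $h_d(G_n)$.

For a non-zero $v \in \Z^n$ with stabilizer $S_v$, choose $g \in G_n$ such
that $gv$ is a positive multiple of $e_n$, and let $\pi_v$ be the composite
$$h_d(S_v) \stackrel{g}{\longrightarrow} h_d(P_1) \longrightarrow
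h_d(G_{n-1}) \longrightarrow \hb.$$
Two choices of $g$ differ by an element of $P_1$, which acts trivially on
$\hb$. So $\pi_v$ depends only on the ray through $v$, and
$\pi_{\gamma v} \circ \gamma = \pi_v$ for all $\gamma \in G_n$. Together the
$\pi_v$ define a map of towers $\pi: E^1_{1,d} \rightarrow \hb$.

Let $\sigma = (v,w)$ index a summand of $E^1_{2,d}$. On this summand,
$\pi \circ d^1 = \pi_w - \pi_v$. Write $\Z^n = W' \oplus W$, where
$W = \Z^n \cap (\Q v + \Q w)$ has rank two. Some $\gamma \in \SL(W)$ carries
the ray through $v$ to the ray through $w$. Since $\gamma$ centralizes
$\SL(W')$, the maps $\pi_v$ and $\pi_w$ agree on the image of
$h_d(\SL(W')) \rightarrow h_d(S_{\sigma})$. This last map is conjugate to
$h_d(G_{n-2}) \rightarrow h_d(P_2)$, so by Lemma~\ref{lemma:affine} it is
pro-surjective, uniformly in $\sigma$. Hence $\pi \circ d^1$ has null image.

Modulo null towers, $\pi$ therefore factors through the cokernel of
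$d^1: E^1_{2,d} \rightarrow E^1_{1,d}$, which is $h_d(G_n)$ by Step~1.
Restricting to the summand $v = e_n$ gives the required factorization.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
Take $M_r = Np^r$. Null towers have vanishing $\varprojlim$ and
$\varprojlim^1$, so pro-isomorphisms induce isomorphisms of inverse limits.
For $n \ge 2d+2$, Theorem~\ref{theorem:towers} thus shows that
$\varprojlim_r H_d(\Gamma_n(Np^r),\Z/p^m)$ is unchanged on passing to $n+1$,
and that $G_n$ acts trivially on it.

By~\cite[\S11.1]{BS}, every arithmetic group $\Gamma$ admits a resolution
$F_{\bullet}$ of $\Z$ by finitely generated free $\Z[\Gamma]$-modules. In
particular $H_d(\Gamma,\Z_p) = \varprojlim_m H_d(\Gamma,\Z/p^m)$, and so both
conclusions hold for $R = \Z_p$ as well as for $R = \F_p$. The kernel of the
action of $\SL_n(\Q_p)$ is a normal subgroup containing $\Gamma_n(N)$. Proper
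normal subgroups of $\SL_n(\Q_p)$ are central, so the action is trivial.

For finite generation, take $\Gamma = \Gamma_n(Np)$, and let
$\Lambda = \varprojlim R[\Gamma/\Gamma_n(Np^r)]$. This is the completed group
ring of a compact $p$-adic analytic group, so it is
noetherian~\cite[V.2.2.4]{Lazard}. Shapiro's lemma and the exactness of
inverse limits of compact modules give
$$\Htw_{d,n}(R) = H_d(\Lambda \otimes_{\Z[\Gamma]} F_{\bullet}),$$
which is finitely generated over $\Lambda$. As $\Gamma$ acts trivially,
$\Lambda$ acts through its augmentation $\Lambda \rightarrow R$. \qed

\begin{remark} \emph{The corresponding statements for completed cohomology
with coefficients in $\F_p$ or $\Q_p/\Z_p$ follow by Pontryagin duality.}
\end{remark}

\section{Hecke Operators} \label{section:hecke}

Let $\A^{\infty}$ be the finite adeles of $\Q$, and put
$\G = \GL_n(\A^{\infty})$. Let $\Delta$ be either the group of elements of
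positive determinant in $\GL_n(\Q)$, or all of $\GL_n(\Q)$. For a compact open
subgroup $K \subset \G$, put
$$H^d(Y(K),\F) := H^d(\Delta,\Map(\G/K,\F))
= \bigoplus_{x \in \Delta \backslash \G / K} H^d(\Delta \cap xKx^{-1},\F).$$
The sum is finite. With the first choice of $\Delta$, this is the (orbifold)
cohomology of the adelic quotient used in~\cite{CE}. The second choice
accommodates congruence subgroups not contained in $\SL_n(\Z)$.

We say that $K$ has level $N$ if it lies between $\GL_n(\Zhat)$ and its
principal congruence subgroup $K(N)$. Let $\varpi_{\ell}$ be the idele equal
to $\ell$ at $\ell$ and to $1$ elsewhere. For $\ell \nmid Np$, the operator
$T_{\ell,k}$ is given by the double coset of the diagonal matrix with $k$
entries $\varpi_{\ell}$ and $n-k$ entries $1$. These commuting operators act
on $V^K$ for every smooth representation $V$ of $\G$, and hence on the derived
functors $H^i(K,V)$. We consider the smooth representations
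$$\Pi^j := \varinjlim_{K} H^j(Y(K),\F).$$

\begin{lemma} \label{lemma:det}
If $n \ge 2j+2$, then $\G$ acts on $\Pi^j$ through
$\det: \G \rightarrow \A^{\infty,\times}/\Q^{\times}_{>0} \simeq \Zhat^{\times}$.
\end{lemma}

\begin{proof} Let $V_n = \varinjlim_M H^j(\Gamma_n(M),\F)$, on which
$\GL_n(\Q)$ acts by conjugation. Apply Theorem~\ref{theorem:towers} with
$A = \F_p$ and $M_r = (r+1)!$. The functor
$B \mapsto \varinjlim \Hom(B_r,\F)$ is exact and kills null towers, so $G_n$
acts trivially on $V_n$, and $V_n \rightarrow V_{n-1}$ is injective. The first
fact implies that $\SL_n(\Q)$, the normal closure of $G_n$, acts trivially.
The second implies that the matrices $\mathrm{diag}(1,\ldots,1,a)$ act
trivially, since they centralize $G_{n-1}$. So $\GL_n(\Q)$ acts trivially on
$V_n$.

Restriction to the summand $x = 1$ gives a $\Delta$-equivariant map
$e: \Pi^j \rightarrow V_n$. To $c \in \Pi^j$ attach the function
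$f_c(x) = e(xc)$ on $\G$. If $f_c = 0$, then each of the finitely many
components of $c$ dies on a congruence subgroup, and so $c = 0$. The function
$f_c$ is left invariant under $\Delta$ and right invariant under an open
subgroup. Since $\SL_n(\Q)$ is dense in $\SL_n(\A^{\infty})$, it factors
through $\det: \G \rightarrow \A^{\infty,\times}/\Q^{\times}_{>0}$. The lemma
follows, because $f_{gc}(x) = f_c(xg)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:hecke}}
Suppose first that $\F$ is algebraically closed. For a smooth character
$\psi: \A^{\infty,\times}/\Q^{\times}_{>0} \rightarrow \F^{\times}$, write
$\F(\psi)$ for the representation $\psi \circ \det$ of $\G$. Let
$\binom{n}{k}_{\ell}$ be the number of $k$-planes in $\F_{\ell}^n$. We need
the following local statement, whose proof is given at the end.

\begin{lemma} \label{lemma:local} Let $K$ have level $N$.
\begin{enumerate}
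\item The operator $T_{\ell,k}$ acts on $H^i(K,\F(\psi))$ as the scalar
$\psi(\varpi_{\ell})^k \binom{n}{k}_{\ell}$.
\item If $n > 2i$ and $H^i(K,\F(\psi)) \ne 0$, then the conductor of $\psi$
divides $N$.
\end{enumerate}
\end{lemma}

Let $\T$ be the polynomial ring over $\F$ on the $T_{\ell,k}$, and let $\m$ be
the maximal ideal defined by $[c]$. There is a spectral sequence of
$\T$-modules
$$H^i(K,\Pi^j) \Rightarrow H^{i+j}(Y(K),\F).$$
Indeed, the smooth vectors in the cochain complex
$C^{\bullet}(\Delta,\Map(\G,\F))$ form a complex of representations smoothly
induced from the trivial group, hence injective. Its cohomology is
$\Pi^{\bullet}$, and its $K$-invariants compute $H^{\bullet}(Y(K),\F)$.

It follows that $H^i(K,\Pi^j)_{\m} \ne 0$ for some $i + j = d$. By
Lemma~\ref{lemma:det}, $\Pi^j$ is a directed union of finite successive
extensions of representations $\F(\psi)$. Cohomology and localization commute
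with directed unions, so $H^i(K,\F(\psi))_{\m} \ne 0$ for some $\psi$. By
Lemma~\ref{lemma:local}, the conductor of $\psi$ divides $N$, and
$a(\ell,k) = \psi(\varpi_{\ell})^k \binom{n}{k}_{\ell}$. Gauss's binomial
theorem shows that the left side of $(\star)$ is
$$\prod_{a=0}^{n-1} (1 - \psi(\varpi_{\ell}) \ell^a X).$$
Thus $(\star)$ holds for the character $\chi$ with
$\chi(\Frob_{\ell})^{-1} = \psi(\varpi_{\ell})$.

For general $\F$, apply this to the algebraic closure; we must check that
$\chi$ takes values in $\F$. If $\ell \equiv 1 \bmod p$, then
$(1 - \psi(\varpi_{\ell}) X)^n \in \F[X]$. The root of unity
$\psi(\varpi_{\ell})$ is separable over $\F$, and so lies in $\F$. By
Dirichlet's theorem, $(\Z/Np)^{\times}$ is generated by such primes together
with the elements of order dividing $p-1$, on which the values lie in $\F_p$.
\qed

\begin{proof}[Proof of Lemma~\ref{lemma:local}]
(1) Let $g$ be the matrix defining $T_{\ell,k}$, and put
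$J = K \cap gKg^{-1}$. Then
$T_{\ell,k} = \cores^K_J \circ g_* \circ \res^K_{g^{-1}Jg}$. The group $J$ is
the stabilizer in $K$ of an $(n-k)$-plane in $\F_{\ell}^n$. So it has index
$\binom{n}{k}_{\ell}$, and it is the product of a normal pro-$\ell$ subgroup
with the centralizer $Z$ of $g$ in $K$. Since $\ell \ne p$, restriction from
$J$ to $Z$ is injective on cohomology. On $H^i(Z,\F(\psi))$, the map $g_*$ is
the scalar $\psi(\det g)$. Hence
$g_* \circ \res^K_{g^{-1}Jg} = \psi(\det g) \, \res^K_J$, and
$T_{\ell,k} = \psi(\det g) [K:J]$.

(2) Write $K(N) = \prod_q K_q$, and suppose that $\psi \circ \det$ is
non-trivial on $K_q$. As $K_q$ is normal in $K$, it suffices by
Hochschild--Serre to show that $H^a(K_q,\F(\psi)) = 0$ for $a \le i$. Note
that the order of $\psi$ is prime to $p$.

Let $q \ne p$. The cohomology vanishes if $\psi \circ \det$ is non-trivial on
the normal pro-$q$ subgroup $K_q \cap K(q)$. Otherwise $q \nmid N$, and we are
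computing $H^a(\GL_n(\F_q),\F(\psi))$. Let $S$ be a Sylow $p$-subgroup of
$\GL_n(\F_q)$, and let $W$ be an irreducible summand of the semisimple
$S$-module $\F_q^n$. Then $E = \End_S(W)$ is a finite field, and $\dim_E W$,
being an absolutely irreducible degree of $S$, is a power of $p$. Let $z$ act
by $y \in E^{\times}$ on $W$ and trivially on an $S$-stable complement. It
centralizes $S$, and $\det z = \mathrm{N}_{E/\F_q}(y)^{\dim_E W}$. Since the
norm is surjective, we can choose $y$ with $\psi(\det z) \ne 1$. Restriction
embeds our group in the $z$-invariants of $H^a(S,\F(\psi))$. These vanish,
because $z$ acts as the scalar $\psi(\det z)$.

Let $q = p$. Then $K_p$ is not a pro-$p$ group, so $p \nmid N$, and it is
enough to treat the finite quotients $\GL_n(\Z/p^r)$. A Sylow $p$-subgroup is
$S = 1 + \mathfrak{n}$, where $\mathfrak{n}$ consists of the matrices that are
strictly upper triangular modulo $p$. It is normalized by the Teichm\"uller
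diagonal torus $T \simeq (\F_p^{\times})^n$. The filtration
$1 + \mathfrak{n}^b$ refines to a $T$-stable central series with factors of
order $p$, on each of which $T$ acts by a ratio of two diagonal entries. On
the cohomology of such a factor, $T$ acts by powers of that ratio, and
trivially in degree zero. By Hochschild--Serre, each character of $T$
occurring in $H^a(S,\F)$ therefore involves at most $2a < n$ diagonal entries.
But $\psi \circ \det$ is non-trivial on all $n$ of them. Hence
$H^a(S,\F(\psi))^T = 0$, and restriction embeds
$H^a(\GL_n(\Z/p^r),\F(\psi))$ in this group.
\end{proof}

\end{document}
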